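\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Smooth norms in Banach spaces without fundamental biorthogonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a Banach space $C(K)$ which has an equivalent $C^\infty$-smooth norm and an
equivalent locally uniformly rotund norm, but no fundamental biorthogonal system. Under the
Continuum Hypothesis we obtain such a space with no uncountable biorthogonal system at all.
\end{abstract}

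\maketitle

\section{Introduction}

Good equivalent norms on nonseparable Banach spaces are usually built from systems of coordinates.
This is so for Troyanski's locally uniformly rotund (LUR) norm on weakly compactly generated spaces
\cite{troy}, and for many of the smooth norms in the monographs \cite{dgz} and \cite{hj}.
Even a fundamental biorthogonal system, which is a very weak substitute for a basis, produces a
$C^\infty$-smooth norm, a polyhedral norm and an LUR norm on a dense subspace, see \cite{dhr}.
Such a system need not exist, as Plichko \cite{plichko} and Godun and Kadets \cite{gk} observed.
Dow, Junnila and Pelant \cite{djp} even found a nonmetrizable scattered compact space $K$ for which
all operators from $C(K)$ into $c_0(\omega_1)$ have separable range. Under the Continuum Hypothesis
(CH) Kunen constructed a nonseparable Asplund space $C(K)$ in which every biorthogonal system is
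countable, see \cite{negre}. Some additional axiom is needed here, since Todor\v{c}evi\'c \cite{todor}
proved that under Martin's Maximum each nonseparable Banach space has an uncountable biorthogonal system.

This leads to the converse problem. Must a Banach space with a Fr\'echet smooth norm, or with an LUR
norm, have a fundamental biorthogonal system? If it is nonseparable, must it at least have an
uncountable one? The classical examples do not decide this. Kunen's space has neither kind of norm,
see \cite{jm}. The Ciesielski--Pol space \cite{cp} has both, although it admits no linear injection
into any $c_0(\Gamma)$ (see \cite{dgz}), but it has a quotient $c_0(\Gamma)$ of full density and
therefore a fundamental system by \cite{dj}. The closest earlier work is that of L\'opez-Abad and
Todor\v{c}evi\'c \cite{lat}. They used forcing to obtain nonseparable Lindenstrauss spaces without
uncountable biorthogonal systems and with good geometry, among them polyhedral spaces whose norms
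depend locally on finitely many coordinates. Examples of that kind cannot exist under Martin's Maximum.
To our knowledge, no Fr\'echet smooth or LUR space without a fundamental system was known in ZFC,
and among the spaces $C(K)$ none was known under any hypothesis.

In Theorem \ref{main} we answer the first question in the negative in ZFC, and the second one under CH,
by spaces $C(K)$ which have $C^\infty$-smooth, polyhedral and LUR norms. The compact spaces are obtained
by transfinite recursion over the Cantor set, following van Douwen \cite{vd} in the first case and
Juh\'asz, Kunen and Rudin \cite{jkr} in the second. The idea of controlling biorthogonal systems by
restricting the configurations that finite sets can take appears in \cite{bk} and \cite{lat}.
Our restriction is a majority rule. Every point comes with infinitely many quadruples of companions,
and when points converge, at least three members of each quadruple must have the same limit.
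The rule implies an inequality (Lemma \ref{l: R}) which takes the place of a Talagrand operator in the
sense of Haydon \cite{haydon} and yields the norms. On the other hand it implies no linear identity,
even approximately (Lemma \ref{l: key}), and this lets us destroy the biorthogonal systems.

\subsection{Preliminaries}

All Banach spaces are real and all operators are bounded and linear. We write $\N=\{1,2,\ldots\}$,
and $\cont$ is the cardinality of the continuum. Smoothness of a norm is understood in the Fr\'echet
sense, on $X\setminus\{0\}$. A function is \emph{LFC} if near each point of its domain it is a function
of finitely many continuous linear functionals; for norms the origin is again excluded.
A norm is \emph{polyhedral} if the unit ball of each finite-dimensional subspace is a polytope.
It is \emph{LUR} if $x_n\to x$ whenever $\|x_n\|=\|x\|=1$ and $\|x_n+x\|\to2$.

Let $0\le\vep<1$. A family $\{(f_\gamma,\mu_\gamma)\}_{\gamma\in\Gamma}$ in $X\times X^*$ is an
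\emph{$\vep$-biorthogonal system} if $\mu_\gamma(f_\gamma)=1$ and $|\mu_\gamma(f_\beta)|\le\vep$ for
$\beta\ne\gamma$. For $\vep=0$ it is a \emph{biorthogonal system}, which is called \emph{fundamental}
if the vectors $f_\gamma$ span a dense subspace. We refer to \cite{hmvz} for these notions.

A compact space is \emph{scattered} if each of its nonempty closed subsets has a relatively isolated
point. If the one-point compactification of a locally compact space $\Omega$ is scattered, then
$C_0(\Omega)^*=\ell_1(\Omega)$. The evaluation at $x\in\Omega$ is denoted by $\delta_x$.

We shall use two known results. The first is a consequence of the Implicit Function Theorem,
see \cite[Lemma 5.23]{hj} and \cite[Section 2.3]{dhr}.

\begin{theorem}\label{t: mink}
Let $U$ be an open convex symmetric neighbourhood of the origin in a Banach space $X$, and let
$G\colon U\to\R$ be even, convex, $C^\infty$-smooth and LFC, with $G(0)=0$. If
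$B=\{f\in U: G(f)\le1\}$ is bounded and closed in $X$, then the Minkowski functional of $B$ is an
equivalent $C^\infty$-smooth LFC norm.
\end{theorem}

The second is due to Molt\'o, Orihuela and Troyanski \cite{mot}, see also \cite{raja} and \cite{motv}.

\begin{theorem}\label{t: mot}
A Banach space $X$ has an equivalent LUR norm if and only if for every $\vep>0$ it can be written as
$X=\bigcup_{n\in\N}X_n$ in such a way that each $f\in X_n$ belongs to an open half-space $H$ with
$\diam(H\cap X_n)\le\vep$.
\end{theorem}

\section{Results}
\subsection{Preparations}

Let $D$ be the countable set of all finitely supported sequences with values in $\{0,1,2,3,4\}$.
Let $D_n$ be the finite set of those supported in $\{1,\ldots,n\}$, with $D_0=\{0\}$, and let $e_k$
be the $k$-th unit vector. Each nonzero element of $D$ has a unique representation $c+ie_k$ with
$k\in\N$, $c\in D_{k-1}$ and $1\le i\le4$.

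\begin{definition}
A map $\theta$ whose domain contains $D_k$ is \emph{$k$-admissible} if for every $c\in D_{k-1}$ we have
$\theta(c+ie_k)=\theta(c)$ for at least three values of $i\in\{1,2,3,4\}$. A \emph{pattern of order $n$}
is a map $\theta\colon D_n\to D_n$ which is $k$-admissible for all $k\le n$.
\end{definition}

If $\theta$ is $k$-admissible, then so is $g\circ\theta$ for any map $g$. There are countably many
patterns. A pattern of order $n$ extends to a pattern of any higher order, by putting
$\theta(c+ie_k)=\theta(c)$ for $k>n$.

\begin{lemma}\label{l: key}
For each $n$ there are real numbers $a_\theta$, indexed by the patterns of order $n$, such that
\[
\sum_\theta a_\theta=1,\qquad \sum_\theta|a_\theta|\le7,\qquad
\sum_\theta a_\theta\,(v\circ\theta)=v\quad\text{for all } v\colon D_n\to\R.
\]
\end{lemma}

\begin{proof}
For $k\le n$ and $c\in D_{k-1}$ choose $\iota(k,c)\in\{1,2,3,4\}$ at random, uniformly and
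independently. Define random patterns $\theta,\theta'$ by $\theta(0)=\theta'(0)=0$ and, for
$d=c+ie_k$ with $c\in D_{k-1}$, by
\[
(\theta(d),\theta'(d))=
\begin{cases}
(\theta(c),\theta'(c))&\text{if } i\ne\iota(k,c),\\
(d,c)&\text{if } i=\iota(k,c).
\end{cases}
\]
Given $v$, let $u(d)$ be the expectation of $4v(\theta(d))-3v(\theta'(d))$. Then $u(0)=v(0)$.
Since $(\theta(c),\theta'(c))$ is independent of $\iota(k,c)$, for $d$ as above we get
\[
u(d)=\tfrac34u(c)+\tfrac14\bigl(4v(d)-3v(c)\bigr)=v(d)+\tfrac34\bigl(u(c)-v(c)\bigr).
\]
Hence $u=v$ by induction on $k$. The required coefficients are given by four times the distribution
of $\theta$ minus three times the distribution of $\theta'$.
\end{proof}

For distinct points $y,z$ of the Cantor set $2^\N$ put $\Delta(y,z)=\min\{n: y(n)\ne z(n)\}$,
and let $\Delta(z,z)=\infty$.

\begin{definition}
A \emph{ladder system} consists of a set $Z\subset2^\N$, a well-ordering $\prec$ of $Z$ and, for each
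$z\in Z$, a \emph{ladder at $z$}. The latter is a possibly empty set $I_z\subset\N$ together with,
for every $n\in I_z$, a pattern $\theta_{z,n}$ of order $n$ and a point $\lambda_n(z)\in Z$ such that
$\lambda_n(z)\prec z$ and $\Delta(\lambda_n(z),z)=n$. For a pattern $\theta$ we write
\[
L(z,\theta)=\{\lambda_n(z):\ n\in I_z,\ \theta_{z,n}\text{ extends }\theta\}.
\]
\end{definition}

Fix a ladder system with $Z\neq\emptyset$ and put $\Omega=Z\times D$. We define maps
$\rho_z\colon\Omega\to D\cup\{\infty\}$ by recursion on $z$. Let $\rho_z(z,d)=d$. If $y\ne z$ and
$n=\Delta(y,z)$, let
\begin{equation}\label{eq: rho}
\rho_z(y,d)=
\begin{cases}
\theta_{z,n}\bigl(\rho_{\lambda_n(z)}(y,d)\bigr)&\text{if } n\in I_z,\\
\infty&\text{if } n\notin I_z,
\end{cases}
\end{equation}
where $\theta_{z,n}$ is given the value $\infty$ outside $D_n$. For $(z,c)\in\Omega$ and $m\in\N$ put
\[
V(z,c,m)=\{(y,d)\in\Omega:\ \Delta(y,z)\ge m,\ \rho_z(y,d)=c\}.
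\]
These sets decrease with $m$. We declare a subset of $\Omega$ open if together with each point $(z,c)$
it contains some $V(z,c,m)$.

\begin{lemma}\label{l: top}
The sets $V(z,c,m)$ are countable, compact and open. The space $\Omega$ is Hausdorff and its
one-point compactification $K$ is scattered. Moreover:
\begin{enumerate}
\item[(1)] The projection $\Omega\to2^\N$ is continuous, and each fibre $\{z\}\times D$ is closed
and discrete in $\Omega$.
\item[(2)] If $\theta$ is a pattern of order $n$ and the points $y_j\in L(z,\theta)$ converge to $z$
in $2^\N$, then $(y_j,d)\to(z,\theta(d))$ for all $d\in D_n$.
\item[(3)] The space $C(K)$ is isomorphic to $C_0(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in I_z$ the conditions $\Delta(y,z)=n$ and $\Delta(y,\lambda_n(z))\ge n+1$ are equivalent.
Consequently
\[
V(z,c,m)=\{(z,c)\}\cup\bigcup_{n\in I_z,\ n\ge m}\ \bigcup_{d\in\theta_{z,n}^{-1}(c)}
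V(\lambda_n(z),d,n+1).
\]
The inner unions are finite. By induction on $z$ it follows that $V(z,c,m)$ is countable and open.
It is compact as well, since each neighbourhood of $(z,c)$ contains all but finitely many of the
compact sets on the right.

The sets $V(z,c,m)$ and $V(y,d,m)$ are disjoint if $y=z$ and $c\ne d$, and also if $m>\Delta(y,z)$.
So $\Omega$ is Hausdorff. A nonempty closed subset of $K$ other than $\{\infty\}$ meets some
$V(z,c,m)$ in a nonempty countable compact set, which is relatively open and has an isolated point.
Thus $K$ is scattered.

Statement (1) is clear from the definition of $V(z,c,m)$, and (2) holds because
$\rho_z(y_j,d)=\theta(d)$. Finally, fix $z\in Z$. By (1) the operator $f\mapsto f(z,\cdot)$ maps
$C_0(\Omega)$ into $c_0(D)$, and $v\mapsto\sum_c v(c)1_{V(z,c,1)}$ is a right inverse of it.
So $C_0(\Omega)$ has a complemented copy of $c_0$, whence
$C_0(\Omega)\cong C_0(\Omega)\oplus\R\cong C(K)$.
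\end{proof}

From now on $X=C_0(\Omega)$ and $\|\cdot\|$ is the supremum norm. Define operators
$R_k\colon X\to\ell_\infty(\Omega)$, $k\in\N$, of norm at most $7$, by
\[
R_kf(z,c)=3f(z,c)-\sum_{i=1}^4f(z,c+ie_k)\quad\text{if } c\in D_{k-1},
\]
and $R_kf(z,c)=0$ otherwise.

\begin{lemma}\label{l: R}
Let $f\in X$.
\begin{enumerate}
\item[(1)] $\lim_k R_kf(x)=3f(x)$ for every $x\in\Omega$.
\item[(2)] If $k\in\N$ and $t>\|f\|$, then the set $\{x\in\Omega: |R_kf(x)|\ge t\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds since $f(z,\cdot)\in c_0(D)$ for each $z$.

Fix $k$. We claim that for each $z\in Z$ the map $\rho_z(y,\cdot)$ is $k$-admissible for all but
finitely many $y\in Z$. First we check, by induction on $z$, that it is $k$-admissible whenever
$y\ne z$ and $n=\Delta(y,z)\ge k$. Indeed, it is constant if $n\notin I_z$, and it equals
$\theta_{z,n}$ if $y=\lambda_n(z)$. In the remaining case it equals
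$\theta_{z,n}\circ\rho_{\lambda_n(z)}(y,\cdot)$ with $k<\Delta(y,\lambda_n(z))<\infty$, and the
inductive hypothesis applies. Therefore, by \eqref{eq: rho}, a point $y\ne z$ which is exceptional
for $z$ must be exceptional for one of the finitely many points $\lambda_n(z)$ with $n\in I_z$, $n<k$.
A second induction on $z$ proves the claim.

Suppose that (2) fails. As $D_{k-1}$ is finite, there are $c\in D_{k-1}$ and distinct points
$y_j\in Z$ with $|R_kf(y_j,c)|\ge t$. We may assume that $y_j\to z$ in $2^\N$. For any $d$, the cluster
points of $(y_j,d)$ in $\Omega$ lie over $z$. If $z\notin Z$ there are none, so $f(y_j,d)\to0$ for
all $d$, which is impossible. Hence $z\in Z$.

Passing to a subsequence, we may assume that for each $d\in D_k$ the sequence $\rho_z(y_j,d)$ has a
limit $\theta(d)$ in the one-point compactification $D\cup\{\infty\}$ of the discrete set $D$.
The $k$-admissible maps form a closed subset of $(D\cup\{\infty\})^{D_k}$, so $\theta$ is
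$k$-admissible by the claim. If $\theta(d)\in D$, then $(y_j,d)\to(z,\theta(d))$. If
$\theta(d)=\infty$, then $(y_j,d)$ eventually leaves each set $V(z,c',1)$, so it has no cluster point
in $\Omega$ and $f(y_j,d)\to0$. Thus $u(d)=\lim_jf(y_j,d)$ exists and depends only on $\theta(d)$.
In particular $u$ is $k$-admissible. Three of the four terms $u(c+ie_k)$ then cancel $3u(c)$, and
\[
t\le\Bigl|3u(c)-\sum_{i=1}^4u(c+ie_k)\Bigr|\le\|f\|,
\]
a contradiction.
\end{proof}

The next two lemmas show that $X$ has good norms, whatever the ladder system is. In the first one,
the passage from a locally finite family of functionals to a smooth norm is the standard one,
cf.\ \cite{hajek}.

\begin{lemma}\label{l: smooth}
The space $X$ has an equivalent polyhedral LFC norm and an equivalent $C^\infty$-smooth LFC norm.
\end{lemma}

\begin{proof}
For $k\in\N$ and $x\in\Omega$ consider the functional
\[
\varphi_{k,x}(f)=(1-2^{-k})f(x)+2^{-k}R_kf(x),
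\]
whose norm is at most $1+6\cdot2^{-k}\le4$. Every $f\in X$ has the following two properties.
\begin{itemize}
\item[(a)] If $t>\|f\|$, then $|\varphi_{k,x}(f)|\ge t$ for only finitely many pairs $(k,x)$.
\item[(b)] There is a pair $(k,x)$ with $|\varphi_{k,x}(f)|\ge(1+2^{-k})\|f\|$.
\end{itemize}
In (a), the estimate of the norm excludes all large $k$. For each of the remaining $k$ the inequality
forces $|R_kf(x)|\ge t$, and Lemma \ref{l: R}(2) applies. For (b), take $x$ with $|f(x)|=\|f\|$ and
use Lemma \ref{l: R}(1).

Put $p(f)=\sup_{k,x}|\varphi_{k,x}(f)|$. For $f\ne0$ we have $\|f\|<p(f)\le4\|f\|$ by (b).
Apply (a) with $\|f\|<t<p(f)$. As the functionals are uniformly bounded, $p$ coincides near $f$ with
the maximum of finitely many of the functions $|\varphi_{k,x}|$. So $p$ is LFC, and it is polyhedral
by the compactness of finite-dimensional spheres.

Next choose even convex $C^\infty$-smooth functions $\chi_k\colon\R\to[0,\infty)$ which vanish on
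$[-1,1]$ and satisfy $\chi_k(1+2^{-k})>1$. The function
\[
G(f)=\sum_{k,x}\chi_k(\varphi_{k,x}(f))\in[0,\infty]
\]
is even, convex and lower semicontinuous on $X$, and $G(0)=0$. Hence $B=\{G\le1\}$ is closed.
By (b) it is contained in the open unit ball $U$. By (a), with $\|f\|<t<1$, each $f\in U$ has a
neighbourhood on which all but finitely many summands vanish. Thus $G$ is finite, $C^\infty$-smooth
and LFC on $U$, and Theorem \ref{t: mink} applies.
\end{proof}

\begin{lemma}\label{l: lur}
The space $X$ has an equivalent LUR norm.
\end{lemma}

\begin{proof}
For a finite set $A\subset\Omega$ put
\[
V(A)=\bigcup_{(z,c)\in A}V(z,c,1),\qquad \sigma_{k,A}(h)=\sum_{x\in A}|R_kh(x)|.
\]
The set $V(A)$ is countable, compact and open, so the functions in $X$ which vanish outside it form
a separable space. Fix a dense sequence $(u_{A,l})_{l\in\N}$ in that space.

We first show that for each $h\in X$ there are $k,l\in\N$, a finite set $A$ and $\tau>0$ such that
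\begin{equation}\label{eq: step}
\|h-u_{A,l}\|\le\tfrac34\|h\|,\qquad
\sigma_{k,A'}(h)\le\sigma_{k,A}(h)-\tau\quad\text{if } A'\ne A,\ |A'|=|A|.
\end{equation}
For $h=0$ take $A=\emptyset$. Otherwise the compact set $\{|h|\ge\|h\|/2\}$ has a finite subset $A_0$
such that $V(A_0)$ covers it. By Lemma \ref{l: R}, for $k$ large enough the set
\[
A=\{x\in\Omega:\ |R_kh(x)|>\tfrac54\|h\|\}
\]
is finite and contains $A_0$. Then $\|h-h1_{V(A)}\|\le\|h\|/2$, which gives $l$. The second condition
holds with $\tau=\min_{x\in A}|R_kh(x)|-\frac54\|h\|$.

Now fix $\vep>0$. To each $f\in X$ we assign the following data. Start with $g_0=0$. Given $g_j$,
apply \eqref{eq: step} to $h_j=f-g_j$ to obtain $k_j$, $l_j$, $A_j$, and put
\[
g_{j+1}=g_j+u_{A_j,l_j},\qquad s_j=\sigma_{k_j,A_j}(h_j).
\]
Stop at some $m\ge1$ with $\|f-g_m\|\le\vep/4$. Choose a rational $\tau\in(0,1)$ which serves in all
$m$ steps, and a positive integer $M\ge14\|f\|\sum_{j<m}|A_j|$. Put $\eta=\tau/(4M)$.
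The \emph{type} of $f$ consists of $m$, $\tau$, $M$ and the integers $k_j$, $l_j$, $|A_j|$,
$\lfloor s_j/\eta^m\rfloor$ for $j<m$. There are countably many types. We check that the partition of
$X$ according to type satisfies the condition in Theorem \ref{t: mot}.

Given $f$, define functionals
\[
\psi_j(h)=\sum_{x\in A_j}\sign\bigl(R_{k_j}h_j(x)\bigr)\,R_{k_j}h(x),\qquad
\psi=\sum_{j<m}\eta^j\psi_j,
\]
and let $H=\{h\in X:\ \psi(h)>\psi(f)-\tau\eta^m/4\}$. Let $f'$ have the same type as $f$, and mark
its data by primes. Suppose that $A_j'\ne A_j$ for some $j<m$, and take the least such $j$.
For $i\le j$ we have $g_i'=g_i$, so that
\[
\psi_i(f'-f)=\psi_i(h_i')-s_i\le\sigma_{k_i,A_i}(h_i')-s_i.
\]
The right-hand side equals $s_i'-s_i<\eta^m$ for $i<j$. For $i=j$ it is at most
$s_j'-\tau-s_j<\eta^m-\tau$, by \eqref{eq: step} for $h'_j$. Also $\sum_{i<m}|\psi_i(f'-f)|\le M$
by the choice of $M$. Since $j+1\le m$, we obtain
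\[
\psi(f'-f)\le2\eta^m-\tau\eta^j+M\eta^{j+1}\le\eta^j(3M\eta-\tau)\le-\tau\eta^m/4,
\]
so $f'\notin H$. Consequently, if $f'\in H$ has the same type as $f$, then $A_j'=A_j$ for all $j<m$.
Hence $g_m'=g_m$ and $\|f'-g_m\|\le\vep/4$, as required.
\end{proof}

It remains to choose the ladder system. We say that $z\in Z$ \emph{captures} a set $A\subset Z$ if
$A\cap L(z,\theta)$ is infinite for every pattern $\theta$. The two recursions below are adapted from
\cite{vd} and \cite{jkr}, respectively.

\begin{lemma}\label{l: ladder}
There is a ladder system with $|Z|=\cont$ such that $K$ is separable and
\begin{enumerate}
\item[(1)] every uncountable subset of $Z$ is captured by some point of $Z$.
\end{enumerate}
Under CH it can be chosen so that in addition
\begin{enumerate}
\item[(2)] whenever $m\in\N$ and $S\subset Z^m$ is an uncountable family of pairwise disjoint
$\prec$-increasing tuples, there is $s=(s_1,\ldots,s_m)\in S$ which, for every pattern $\theta$, lies
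in the closure of $S\cap\prod_{i=1}^mL(s_i,\theta)$ in $(2^\N)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that we are given a point $z$ and countably many sets of predecessors of $z$, each having $z$
in its closure. Then the ladder at $z$ can be chosen so that $z$ captures all of them. Indeed, list
the pairs $(A,\theta)$, where $A$ is one of the sets and $\theta$ is a pattern, in a sequence
$(A_j,\theta_j)$ in which each pair occurs infinitely often. Pick $y_j\in A_j$ so that the numbers
$n_j=\Delta(y_j,z)$ increase strictly and $n_j$ is at least the order of $\theta_j$. Put
$I_z=\{n_j:j\in\N\}$ and $\lambda_{n_j}(z)=y_j$, and let $\theta_{z,n_j}$ extend $\theta_j$.

In both constructions $Z=\{z_\xi:\xi<\cont\}$ is ordered by the indices. The set
$Q=\{z_\xi:\xi<\omega\}$ is dense in $2^\N$ and its points have empty ladders. Every later point will
capture $Q$. Since constant maps are patterns, Lemma \ref{l: top}(2) then shows that $Q\times D$ is
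dense in $K$.

For the first construction let $(A_\xi)_{\omega\le\xi<\cont}$ list the countable subsets of $2^\N$
with uncountable closure, each of them $\cont$ times. At stage $\xi\ge\omega$ put $A=A_\xi$ if
$A_\xi\subset\{z_\zeta:\zeta<\xi\}$, and $A=Q$ otherwise. The closure of $A$ has cardinality $\cont$,
so it contains a point $z_\xi$ not used before. Let $z_\xi$ capture $A$ and $Q$. An uncountable subset
of $Z$ has a countable dense subset. As $\cont$ has uncountable cofinality, this subset is captured at
some stage, which proves (1).

Now assume CH. Enumerate $Z=2^\N$ as $\{z_\xi:\xi<\omega_1\}$, starting with $Q$, and let
$(B_\xi)_{\xi<\omega_1}$ list all countable subsets of all finite powers of $Z$. At stage
$\xi\ge\omega$ let $\mathcal B_\xi$ be the smallest family which contains $B_\zeta$ for $\zeta<\xi$
and is closed under the operations $B\mapsto\{b\in B: b_i\in E\}$. Here $i$ is a coordinate, and $E$ is
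either a clopen subset of $2^\N$ or a set $L(y,\theta)$ with $y\prec z_\xi$. This family is countable.
Let $z_\xi$ capture $Q$ and all those coordinate projections of members of $\mathcal B_\xi$ which
consist of predecessors of $z_\xi$ and have $z_\xi$ in their closure.

Let $S$ be as in (2), and let $B_\zeta$ be a countable dense subset of $S$. As the tuples are pairwise
disjoint, there is $s\in S$ such that $s_1$ comes after $z_\zeta$, after $Q$, and after all coordinates
of members of $B_\zeta$. Fix a pattern $\theta$ and put
\[
B^i=\{b\in B_\zeta:\ b_j\in L(s_j,\theta)\text{ for } 1\le j\le i\},\qquad 0\le i\le m.
\]
Then $s\in\overline{B^0}$. Suppose that $s\in\overline{B^{i-1}}$, and let $U$ be a product of clopen
sets which contains $s$. If $s_i=z_\xi$, then $B^{i-1}\cap U\in\mathcal B_\xi$. The $i$-th projection
of this set consists of predecessors of $s_i$ and has $s_i$ in its closure, so it meets $L(s_i,\theta)$.
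Thus $B^i\cap U\ne\emptyset$, and $s\in\overline{B^i}$. For $i=m$ we obtain (2). Condition (1) follows
from the case $m=1$.
\end{proof}

\subsection{Smooth spaces without biorthogonal systems}

We can now put the pieces together.

\begin{theorem}\label{main}
There is a separable scattered compact space $K$ of cardinality $\cont$ with the following properties.
\begin{enumerate}
\item[(1)] The space $C(K)$ has an equivalent $C^\infty$-smooth LFC norm, an equivalent polyhedral
LFC norm and an equivalent LUR norm.
\item[(2)] The space $C(K)$ is nonseparable, but every operator from $C(K)$ into any $c_0(\Gamma)$ has
separable range. In particular, neither $C(K)$ nor any of its nonseparable quotients has a fundamental
biorthogonal system.
\end{enumerate}
Under CH the space $K$ can be chosen so that also
\begin{enumerate}
\item[(3)] for $0\le\vep<\frac17$ every $\vep$-biorthogonal system in $C(K)$ is countable.
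\end{enumerate}
\end{theorem}

\begin{proof}
Take the ladder system of Lemma \ref{l: ladder}. By Lemma \ref{l: top}(3) we may work with
$X=C_0(\Omega)$ in place of $C(K)$. Part (1) is contained in Lemmas \ref{l: smooth} and \ref{l: lur}.
Since an uncountable scattered compact space is not metrizable, $X$ is nonseparable.

For $y\in Z$ and $v,w\colon D_n\to\R$ we shall write
\[
w_y=\sum_{d\in D_n}w(d)\,\delta_{(y,d)}\in X^*,\qquad
\langle w,v\rangle=\sum_{d\in D_n}w(d)v(d).
\]
If $\theta$ is a pattern of order $n$ and the points $y_j\in L(z,\theta)$ converge to $z$, then
Lemma \ref{l: top}(2) gives
\begin{equation}\label{eq: limit}
\lim_jw_{y_j}(f)=\langle w,f(z,\cdot)\circ\theta\rangle\quad\text{for all } f\in X.
\end{equation}

To prove (2), let $f\mapsto(\mu_\gamma(f))_{\gamma\in\Gamma}$ be an operator from $X$ into
$c_0(\Gamma)$, and suppose that $\mu_\gamma\ne0$ for uncountably many $\gamma$. For each such $\gamma$
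pick a point $(y_\gamma,c)\in\Omega$ and a rational $\tau>0$ with
$|\mu_\gamma(\{(y_\gamma,c)\})|>8\tau$. Since $\mu_\gamma\in\ell_1(\Omega)$, there are a clopen
neighbourhood $U$ of $y_\gamma$ in $2^\N$, an integer $n$ with $c\in D_n$, and a rational-valued
function $w$ on $D_n$ such that
\begin{equation}\label{eq: approx}
\bigl\|\mu_\gamma|_{(U\cap Z)\times D}-w_{y_\gamma}\bigr\|_1<\tau.
\end{equation}
In particular $|w(c)|>7\tau$. There are only countably many possibilities for $(c,\tau,U,n,w)$,
so one of them serves for all $\gamma$ in an uncountable set $\Gamma_0$.

For a fixed $(y,d)\in\Omega$, the number $\mu_\gamma(\{(y,d)\})=\lim_m\mu_\gamma(1_{V(y,d,m)})$ is
nonzero for only countably many $\gamma$. Hence the set $A=\{y_\gamma:\gamma\in\Gamma_0\}$ is
uncountable, and it is captured by some $z\in Z$. Then $z\in U$, so for $m$ large enough the function
$f=1_{V(z,c,m)}$ vanishes outside $(U\cap Z)\times D$. Note that $v=f(z,\cdot)$ is the indicator of
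$\{c\}$. Given a pattern $\theta$ of order $n$, choose $\gamma_j\in\Gamma_0$ such that the points
$y_{\gamma_j}$ are distinct and belong to $L(z,\theta)$. These points converge to $z$, and
$\mu_{\gamma_j}(f)\to0$. By \eqref{eq: limit} and \eqref{eq: approx} we get
$|\langle w,v\circ\theta\rangle|\le\tau$. Lemma \ref{l: key} now yields
\[
|w(c)|=|\langle w,v\rangle|\le\sum_\theta|a_\theta|\,|\langle w,v\circ\theta\rangle|\le7\tau,
\]
a contradiction. So only countably many $\mu_\gamma$ are nonzero, and the range is separable.

Suppose that a quotient $Y$ of $X$ has a fundamental biorthogonal system indexed by $\Gamma$.
After normalization, its functionals define an operator from $Y$ into $c_0(\Gamma)$ with dense range.
Composing it with the quotient map, we see that $\Gamma$ is countable. Thus $Y$ is separable, and (2)
is proved.

Finally, assume CH and let the ladder system satisfy Lemma \ref{l: ladder}(2). Suppose that
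$\{(f_\alpha,\mu_\alpha)\}_{\alpha<\omega_1}$ is an $\vep$-biorthogonal system with $\vep<\frac17$.
We may assume that $\|f_\alpha\|\le M$ for all $\alpha$. Fix $\tau>0$ with
\begin{equation}\label{eq: tau}
7(\vep+\tau)<1-\tau.
\end{equation}
Choose finitely supported $\nu_\alpha\in\ell_1(\Omega)$ with rational values such that
$\|\mu_\alpha-\nu_\alpha\|_1<\tau/M$. Then
\begin{equation}\label{eq: nu}
\nu_\alpha(f_\alpha)\ge1-\tau,\qquad |\nu_\alpha(f_\beta)|\le\vep+\tau\quad\text{for }\alpha\ne\beta.
\end{equation}
Apply the $\Delta$-system lemma to the projections of the supports of the $\nu_\alpha$ to $Z$.
After passing to an uncountable subfamily we can write
\[
\nu_\alpha=\nu+\sum_{i=1}^m(w^i)_{s_i^\alpha},
\]
where $\nu$, $m$, $n$ and $w^1,\ldots,w^m\colon D_n\to\R$ do not depend on $\alpha$, and the tuples
$s^\alpha\in Z^m$ are $\prec$-increasing and pairwise disjoint. The functionals $\nu_\alpha$ are distinct
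by \eqref{eq: tau} and \eqref{eq: nu}, so $m\ge1$.

Let $s^\beta$ be the tuple provided by Lemma \ref{l: ladder}(2), and put
$v^i=f_\beta(s_i^\beta,\cdot)$. For each pattern $\theta$ of order $n$ there is a sequence of tuples
$s^{\alpha_j}\in\prod_iL(s_i^\beta,\theta)$ converging to $s^\beta$. Necessarily $\alpha_j\ne\beta$.
From \eqref{eq: limit} and \eqref{eq: nu} we obtain
\[
\Bigl|\nu(f_\beta)+\sum_{i=1}^m\langle w^i,v^i\circ\theta\rangle\Bigr|
=\lim_j|\nu_{\alpha_j}(f_\beta)|\le\vep+\tau.
\]
Using all three properties of the coefficients in Lemma \ref{l: key}, we conclude that
\[
1-\tau\le\nu_\beta(f_\beta)
=\sum_\theta a_\theta\Bigl(\nu(f_\beta)+\sum_{i=1}^m\langle w^i,v^i\circ\theta\rangle\Bigr)
\le7(\vep+\tau).
\]
This contradicts \eqref{eq: tau} and proves (3).
\end{proof}

Together with the theorem of Todor\v{c}evi\'c \cite{todor} quoted in the Introduction, this gives
the following.

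\begin{corollary}
Consider the statement that every nonseparable space $C(K)$ which has an equivalent $C^\infty$-smooth
norm and an equivalent LUR norm contains an uncountable biorthogonal system. It is false under CH and
true under Martin's Maximum. Hence it is independent of ZFC, provided that Martin's Maximum is consistent.
\end{corollary}

\end{document}
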